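\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\n}{\mf{n}}
\newcommand{\affg}{\widehat{\mf{g}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mc{W}}
\newcommand{\K}{\mc{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ket}[1]{|{#1}\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{MainTh}{Main Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

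\title[Cosets and the Harish-Chandra projection]{The coset construction of $W$-algebras by a Harish-Chandra projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arakawa, Creutzig and Linshaw that the principal $W$-algebras of $ADE$ type are diagonal cosets, including the dual pair property and the branching rules. The isomorphism is an explicit Poincar\'e--Birkhoff--Witt projection. Its injectivity is read off from leading symbols, and the screening equations from the standard BRST complex. For the universal algebras the argument applies at every level for which the statement makes sense, including the negative rational levels excluded in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simply laced simple Lie algebra with dual Coxeter number $h^\vee$. We write $V_k(\g)$ for its universal affine vertex algebra at level $k$, and $\W^k(\g)$ for the principal $W$-algebra obtained from it by Drinfeld--Sokolov reduction \cite{FF90}. Their simple graded quotients are $L_k(\g)$ and $\W_k(\g)$.

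Goddard, Kent and Olive \cite{GKO86} found the unitary Virasoro minimal models inside $L_k(\mf{sl}_2)\otimes L_1(\mf{sl}_2)$, as commutants of the diagonal action. An extension to all $ADE$ types was proposed in \cite{BBSS88,FL88}. The characters of the two sides were matched in \cite{KW90,FKW92,Ara07}, and the isomorphism itself was established by Arakawa, Creutzig and Linshaw \cite{ACL19}. This paper gives a more elementary proof of their three main theorems.

\subsection{Main Theorems}
Throughout, $k$ and $\ell$ are related by
\begin{equation}\label{eq:levels}
\ka:=k+h^\vee\neq 0,-1,\qquad \ka':=\ell+h^\vee=\frac{\ka}{\ka+1}.
\end{equation}
The level $k$ is \emph{admissible} if $\ka=p/u$ with $p,u$ coprime positive integers and $p\geq h^\vee$. Two vertex subalgebras form a \emph{dual pair} if each is the commutant of the other.

\begin{MainTh}\label{Main1}
If $k$ is admissible, then
\[
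(L_k(\g)\otimes L_1(\g))^{\g[t]}\cong \W_\ell(\g),
\]
and $L_{k+1}(\g)$, $\W_\ell(\g)$ are a dual pair in $L_k(\g)\otimes L_1(\g)$.
\end{MainTh}

\begin{MainTh}\label{Main2}
For every $k$ as in \eqref{eq:levels},
\[
(V_k(\g)\otimes L_1(\g))^{\g[t]}\cong \W^\ell(\g).
\]
If $k\notin\Q$, then $V_{k+1}(\g)$, $\W^\ell(\g)$ are a dual pair in $V_k(\g)\otimes L_1(\g)$.
\end{MainTh}

In \cite{ACL19} this is proved for $\ka\notin\Q_{\leq0}$. We have not found the remaining levels in the literature.

Let $P_+^m$ be the set of dominant integral weights of level at most $m$, and $Q$ the root lattice. Denote by $\VV_k(\mu)$ and $\LL_k(\mu)$ the Weyl module and the simple $\affg$-module of highest weight $\mu$ and level $k$. The simple $\W^\ell(\g)$-modules $\mathbf{L}_\ell(\chi_\xi)$ are defined in Section \ref{sec:Miura}.

\begin{MainTh}\label{Main3}
Let $\nu\in P_+^1$.
\begin{enumerate}
\item If $\ka=p/u$ is admissible and $\mu\in P_+^{p-h^\vee}$, then, over $L_{k+1}(\g)\otimes\W_\ell(\g)$,
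\[
\LL_k(\mu)\otimes\LL_1(\nu)\cong\bigoplus_{\substack{\lam\in P_+^{p+u-h^\vee}\\ \lam-\mu-\nu\in Q}}\LL_{k+1}(\lam)\otimes\mathbf{L}_\ell(\chi_{\mu-\ka'\lam}).
\]
\item If $k\notin\Q$ and $\mu\in P_+$, then, over $V_{k+1}(\g)\otimes\W^\ell(\g)$,
\[
\VV_k(\mu)\otimes\LL_1(\nu)\cong\bigoplus_{\substack{\lam\in P_+\\ \lam-\mu-\nu\in Q}}\VV_{k+1}(\lam)\otimes\mathbf{L}_\ell(\chi_{\mu-\ka'\lam}).
\]
\end{enumerate}
\end{MainTh}

\subsection{Method}
The isomorphism is an analogue $\Psi$ of the Harish-Chandra projection. Working modulo the diagonal action of $t^{-1}\n[t^{-1}]$ removes the positive root vectors from $V_k(\g)$, and one then sets the negative root vectors of $V_k(\g)$ to zero. The proof rests on two observations.

First, the PBW symbol of an element of the coset is an equivariant polynomial map $\g[[t]]\to L_1(\g)$. Its value at a point of $\h[[t]]$ commutes with the Heisenberg subalgebra, so it is a multiple of the vacuum. The symbol is therefore a scalar invariant function. This shows, at all levels at once, that $\Psi$ is injective and that the coset is no larger than the $W$-algebra.

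Second, an element of the coset is a BRST cocycle for the diagonal action of $\n((t))$. In the reduced BRST complex, the part of the cocycle equation that involves the ghost of the $i$-th simple root is the $i$-th screening equation.

A dimension count then gives the isomorphism. The same complex computes the highest weights in the branching rules.

\subsection{Earlier work}
The plan of mapping the coset to a Heisenberg algebra by semi-infinite cohomology, recognizing the screening operators there, and specializing the level is that of \cite{ACL19}. Lemma \ref{lem:Casimir} and the change of variables \eqref{eq:newHeis} also come from that paper. There the plan is carried out with Wakimoto modules, an automorphism coming from the semi-regular bimodule, and resolutions obtained from Fiebig's equivalence. The branching rules further use Tsuchiya--Kanie integrals and two-sided BGG resolutions.

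The shortest earlier proof known to us is due to Creutzig and Nakatsuka \cite{CN23}. It reconstructs $V_k(\g)\otimes L_1(\g)$ for generic $k$ from the equivariant $W$-algebra, and deduces the isomorphism at admissible levels. It relies on the simplicity of that algebra, the Urod theorem \cite{ACF22} and the duality of Arakawa and Frenkel \cite{AF19}. In types $A$ and $D$ there are also proofs by triality \cite{CL22a,CL22b}. None of the tools just listed is needed here.

Several of our ingredients are borrowed. The reduction of the BRST complex goes back to \cite{dBT94}, and appears with an integrable tensor factor in \cite{ACF22}. That simple ghosts turn into screening currents is the idea of Feigin and Frenkel \cite{FF92,FBZ04}. Invariants of arc spaces were applied to commutants in \cite{LSS15}, and the comparison of the coset with $L_1(\g)^\g$ goes back to \cite{BBSS88}; see also \cite{CL19}. The argument for simplicity in Theorem \ref{th:simple} is that of Arakawa, Creutzig and Kawasetsu \cite{ACK24}. The use of Verma embeddings in Section \ref{sec:hw} is modelled on the dynamical Weyl group \cite{EV02}. What we add is Lemma \ref{lem:symbol}, the direct treatment of $\Psi$ in Section \ref{sec:BRST}, and the computation of highest weights in Section \ref{sec:hw}.

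Apart from textbook material, the two isomorphisms use only Theorems \ref{th:jets} and \ref{th:Miura}. The branching rules and dual pairs also use \eqref{eq:HC} and Theorem \ref{th:characters}. All of these results are older than \cite{ACL19}.

\subsection*{Notation}
Fix $\g=\n_-\oplus\h\oplus\n$ and put $\mf{b}=\n_-\oplus\h$. We identify $\h$ with $\h^*$ by the invariant form for which roots have square length $2$. Let $\Delta_+$ be the set of positive roots, $\alpha_1,\dots,\alpha_r$ the simple roots, $Q_+=\sum\Z_{\geq0}\alpha_i$, and $W$ the Weyl group. As usual $w\circ\lam=w(\lam+\rho)-\rho$. We write $x_n=xt^n$, and $\mf{a}_{<0}=t^{-1}\mf{a}[t^{-1}]$ for $\mf{a}\subset\g$. Unless stated otherwise, $\affg$ acts on tensor products diagonally. With $m_1,\dots,m_r$ the degrees of the basic invariants of $\g$, set
\[
\varphi=\prod_{n\geq1}(1-q^n),\qquad
\Theta=\prod_{i=1}^r\prod_{n\geq m_i}\frac1{1-q^n},\qquad
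h_k(\mu)=\frac{(\mu|\mu+2\rho)}{2(k+h^\vee)}.
\]

Let $\pi^\ka$ be the Heisenberg vertex algebra generated by fields $b^h$, $h\in\h$, with $b^h(z)b^{h'}(w)\sim\ka(h|h')/(z-w)^2$. Its Fock module of highest weight $\xi$ is $\pi^\ka_\xi$, with highest weight vector $\ket{\xi}$. We abbreviate $L=L_1(\g)$ and write $x^L$ for its currents. By the Frenkel--Kac construction \cite{FK80},
\begin{equation}\label{eq:FK}
\LL_1(\nu)=\bigoplus_{\beta\in\nu+Q}\pi^1_\beta
\end{equation}
over the currents $h^L$. The highest weight vector $e^\beta$ of $\pi^1_\beta$ has degree $|\beta|^2/2$.

\section{The commutant and its symbols}\label{sec:symbols}

Set $X_k=V_k(\g)\otimes L$ and $\mc{C}_k=X_k^{\g[t]}$. Both are graded by conformal weight, with finite-dimensional components. The PBW theorem gives
\begin{equation}\label{eq:PBW}
X_k=\n_{<0}X_k\oplus\bigl(U(\mf{b}_{<0})\vac\otimes L\bigr).
\end{equation}
Define
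\[
\Psi:X_k\longrightarrow\pi^\ka\otimes L
\]
as the projection onto the second summand, followed by the map $U(\mf{b}_{<0})\to U(\h_{<0})=\pi^\ka$ induced by $\mf{b}\to\h$. In PBW bases $\Psi$ does not depend on $k$. The reason for giving the target the shifted level $\ka$ will appear in Section \ref{sec:BRST}.

Let $L_0^{\g}$ be the Sugawara operator of the diagonal action, and let $X_{[a]}$ denote its generalized eigenspace of eigenvalue $a$ in a module $X$.

\begin{Lem}\label{lem:Casimir}
Suppose $\ka+1\notin\Q_{\leq0}$, and let $X$ be $X_k$ or $L_k(\g)\otimes L$. Then $X^{\g[t]}=X_{[0]}$.
\end{Lem}

\begin{proof}
The vectors killed by $t\g[t]$ form a sum of finite-dimensional $\g$-modules, and $L_0^\g$ acts on a summand of highest weight $\lam$ by $h_{k+1}(\lam)$. By assumption this number lies in $\Z_{\leq0}$ only if $\lam=0$. If $X_{[-m]}\neq0$ for an integer $m>0$, then applying $t\g[t]$ repeatedly gives a nonzero vector of some $X_{[-m']}$, $m'\geq m$, killed by $t\g[t]$. This is impossible. Hence $t\g[t]$ kills $X_{[0]}$, and then so does $\g$. The opposite inclusion is clear.
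\end{proof}

Filter $X_k$ by the PBW filtration of the factor $V_k(\g)$. This filtration is stable under $\g[t]$, and the associated graded module is $S(\g_{<0})\otimes L$. The residue pairing identifies $S(\g_{<0})$ with the ring of polynomial functions on $\g[[t]]$, compatibly with the adjoint action of $\g[t]$.

\begin{Th}[{\cite{RT92}; see \cite[\S3.4]{Fre07}}]\label{th:jets}
The ring $S(\g_{<0})^{\g[t]}$ is freely generated by the basic invariants of $\g$ and their derivatives. In particular its character is $\Theta$.
\end{Th}

\begin{Lem}\label{lem:symbol}
We have $(S(\g_{<0})\otimes L)^{\g[t]}=S(\g_{<0})^{\g[t]}\otimes\vac$, and restriction to $\h[[t]]$ is injective on this space.
\end{Lem}

\begin{proof}
Let $\sigma$ be an invariant. For large $m$ it is a polynomial map from $\g_m=\g[t]/t^m\g[t]$ to a finite-dimensional $\g_m$-submodule of $L$. It is equivariant for $G_m=G(\C[t]/t^m)$, where $G$ is the simply connected group of $\g$. If $x$ lies in $\h_m=\h[t]/t^m\h[t]$, then $\h[t]$ centralizes $x$ and therefore kills $\sigma(x)$. By \eqref{eq:FK}, $L^{\h[t]}=\C\vac$, so $\sigma(x)\in\C\vac$.

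For regular $x\in\h$ we have $[\g_m,x]+\h_m=\g_m$. Hence $G_m\cdot\h_m$ is dense in $\g_m$. It follows that $\sigma$ takes all its values in $\C\vac$ and is determined by its restriction to $\h_m$.
\end{proof}

\begin{Pro}\label{pro:size}
For every $k$, the map $\Psi$ is injective on $\mc{C}_k$, and $\ch\mc{C}_k=\Theta$.
\end{Pro}

\begin{proof}
For $x\in\n$ we have $x_{-n}v\otimes a\equiv-v\otimes x^L_{-n}a$ modulo $\n_{<0}X_k$. So $\Psi$ respects the PBW filtrations and induces on symbols the restriction from $\g[[t]]$ to $\h[[t]]$. The symbol of an element of $\mc{C}_k$ is $\g[t]$-invariant. Lemma \ref{lem:symbol} now gives the injectivity, and together with Theorem \ref{th:jets} it gives $\ch\mc{C}_k\leq\Theta$ coefficientwise.

For the lower bound, let $k\notin\Q$. We have $X_k/\g_{<0}X_k\cong L$ as graded $\g$-modules, and $L_0^\g$ acts on this quotient by a nonzero multiple of the Casimir element. Hence $\mc{C}_k=(X_k)_{[0]}$ maps onto $L^\g$. By \eqref{eq:FK} and Weyl's character and denominator formulas,
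\[
\ch L^\g=\varphi^{-r}\sum_{w\in W}\sgn(w)\,q^{|\rho-w\rho|^2/2}
=\varphi^{-r}\prod_{\alpha\in\Delta_+}(1-q^{(\rho|\alpha)})=\Theta .
\]
Here we used that $|\rho-w\rho|^2/2=(\rho|\rho-w\rho)$, and that the number of positive roots of height $n$ is $\#\{i\mid m_i>n\}$. Thus $\ch\mc{C}_k\geq\Theta$ for $k\notin\Q$. Each graded component of $\mc{C}_k$ is the kernel of a matrix that is polynomial in $k$. Its dimension can only increase at special values, so the inequality holds for all $k$.
\end{proof}

\section{Screening operators and the Miura map}\label{sec:Miura}

This section recalls standard facts. For $\ka\neq0$ the Sugawara translation operator $T$ of $\pi^\ka_{-\alpha_i}$ satisfies
\begin{equation}\label{eq:T}
T\ket{-\alpha_i}=-\ka^{-1}b^{\alpha_i}_{-1}\ket{-\alpha_i}.
\end{equation}
Form the square-zero extension
\[
\widetilde\pi^\ka=\pi^\ka\oplus\bigoplus_{i=1}^r\pi^\ka_{-\alpha_i}.
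\]
This is a vertex superalgebra in which the Fock modules are odd and have zero products with each other, while $Y(m,z)v=e^{zT}Y(v,-z)m$ for $m\in\pi^\ka_{-\alpha_i}$ and $v\in\pi^\ka$. On $\pi^\ka$, the field of $\ket{-\alpha_i}$ is the usual vertex operator ${:}\exp(-\ka^{-1}\int b^{\alpha_i}){:}$. Its residue is the \emph{screening operator}
\[
S_i=\ket{-\alpha_i}_{(0)}:\pi^\ka\longrightarrow\pi^\ka_{-\alpha_i}.
\]

Let $V^{\ka'}(\mf{b})$ be the universal affine vertex algebra of $\mf{b}$ with the form $\ka'(\cdot|\cdot)$. The algebra $\W^\ell(\g)$ is the kernel of the Drinfeld--Sokolov differential on $V^{\ka'}(\mf{b})$ \cite[Ch.~15]{FBZ04}. In each conformal weight, this differential is a finite matrix that is polynomial in $\ell$. The \emph{Miura map} $\Upsilon:\W^\ell(\g)\to\pi^{\ka'}$ is the graded homomorphism induced by $\mf{b}\to\h$.

\begin{Th}\label{th:Miura}\
\begin{enumerate}
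\item \textup{(\cite[Ch.~15]{FBZ04}, \cite[Theorem 5.17]{Ara17})} For every $\ell$, we have $\ch\W^\ell(\g)=\Theta$, and $\Upsilon$ is injective.
\item \textup{(\cite{FF92}, \cite[\S15.4]{FBZ04}; see also \cite{Gen17})} For $\ell$ outside a countable set, the image of $\Upsilon$ is $\bigcap_i\ker S_i\subset\pi^{\ka'}$.
\end{enumerate}
\end{Th}

For $c$ of conformal weight $n$, put $o(c)=c_{(n-1)}$. Through $\Upsilon$, the operators $o(c)$, $c\in\W^\ell(\g)$, act on $\ket{\xi}\in\pi^{\ka'}_\xi$ by scalars $\chi_\xi(c)$. Let $\mathbf{L}_\ell(\chi_\xi)$ be the simple graded module whose lowest component is a line on which they act by the same scalars \cite{Zhu96}. For example, $\mathbf{L}_\ell(\chi_0)=\W_\ell(\g)$. The Zhu algebra of $\W^\ell(\g)$ is the center of $U(\g)$, and $\chi_\xi$ is the central character of the Verma module of highest weight $\xi-\ka'\rho$ \cite{FKW92,Ara07}. Consequently
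\begin{equation}\label{eq:HC}
\chi_\xi=\chi_{\xi'}\iff \xi'+\rho-\ka'\rho\in W(\xi+\rho-\ka'\rho).
\end{equation}

\section{The cocycle equation}\label{sec:BRST}

Choose root vectors $e_\alpha$, $\alpha\in\Delta_+$. For $x\in\g$, let $c_{x,\beta}^\gamma$ be the coefficient of $e_\gamma$ in $[x,e_\beta]$. Let $\Lambda$ be the ghost system generated by odd fields $\psi_\alpha$, $\psi^*_\alpha$ $(\alpha\in\Delta_+)$ with $\psi_\alpha(z)\psi^*_\beta(w)\sim\delta_{\alpha\beta}/(z-w)$. These fields have conformal weights $1$, $0$ and ghost numbers $-1$, $1$. In this section $x$ stands for a current of the factor $V_k(\g)$, so the diagonal current is $x+x^L$.

The BRST complex of the diagonal action of $\n((t))$ is the vertex superalgebra $\K=X_k\otimes\Lambda$ with the differential $d=d_0+d_1$, where $d_0$ and $d_1$ are the residues of
\[
\mathsf{Q}_0=\sum_\alpha e_\alpha\psi_\alpha^*-\frac12\sum_{\alpha,\beta,\gamma}c_{e_\alpha,\beta}^\gamma\,{:}\psi_\alpha^*\psi_\beta^*\psi_\gamma{:}\,,\qquad
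\mathsf{Q}_1=\sum_\alpha e^L_\alpha\psi^*_\alpha .
\]
It preserves conformal weight. Superscripts on $\K$ and its subalgebras denote ghost number. Put
\[
\widehat x=x+\sum_{\beta,\gamma}c_{x,\beta}^\gamma\,{:}\psi_\gamma\psi^*_\beta{:}\qquad(x\in\g),
\]
and let $\mc{A}$ be the subalgebra generated by the $\widehat x$, $x\in\mf{b}$, and the $\psi^*_\alpha$. We need the following standard formulas, which do not involve $L$ (\cite[\S15.2]{FBZ04}, \cite[\S2.2]{Gen17}). For $x,y\in\mf{b}$ and $h\in\h$,
\begin{gather}
\widehat x(z)\widehat y(w)\sim\frac{\ka(x|y)}{(z-w)^2}+\frac{\widehat{[x,y]}(w)}{z-w},\qquad
\widehat x(z)\psi^*_\gamma(w)\sim-\sum_\beta\frac{c_{x,\beta}^\gamma\,\psi^*_\beta(w)}{z-w},\label{eq:OPE}\\
d_0\psi_\alpha=\widehat e_\alpha,\qquad d_0\widehat h=0,\qquad d_0\mc{A}\subset\mc{A}.\label{eq:d0}
\end{gather}
Since $\K_-:=\mc{A}\otimes L$ contains $\mathsf{Q}_1$, it is a subcomplex of $\K$. We write $E_\alpha=d\psi_\alpha=\widehat e_\alpha+e^L_\alpha$.

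\begin{Lem}\label{lem:reduction}
The algebra $\mc{A}$ is the universal vertex superalgebra with the relations \eqref{eq:OPE} and $\psi^*_\alpha(z)\psi^*_\beta(w)\sim0$. The inclusion $\K_-\subset\K$ is a quasi-isomorphism.
\end{Lem}

\begin{proof}
The operators $\psi_{\alpha,-n}$ and $E_{\alpha,-n}=[d,\psi_{\alpha,-n}]$, $n\geq1$, span a differential Lie superalgebra $\mf{a}$, which is acyclic. By \eqref{eq:OPE}, $\mc{A}$ is spanned by the ordered monomials in the creation modes of its generators. Filter $\K$ by the PBW filtration of $V_k(\g)$. On the associated graded space $S(\g_{<0})\otimes L\otimes\Lambda$, the operators $\widehat x_{-n}$ and $E_{\alpha,-n}$ act as multiplication by $x_{-n}$ and $e_{\alpha,-n}$. Hence those monomials are linearly independent, which is the first assertion. For the same reason, the action map $U(\mf{a})\otimes\K_-\to\K$ is an isomorphism of complexes. Symmetrization identifies the complex $U(\mf{a})$ with $S(\mf{a})$, whose cohomology is $\C$.
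\end{proof}

In particular $\mc{A}^0=V^\ka(\mf{b})$. An element $c\in\mc{C}_k$ commutes with the diagonal currents and with the ghosts, so it is a cocycle in $\K$. As $\K_-$ has no negative ghost numbers, there is a unique cocycle $c_-\in\K_-^0$ with
\begin{equation}\label{eq:cminus}
c-c_-\in d\K.
\end{equation}
By uniqueness, $c\mapsto c_-$ is a homomorphism of graded vertex algebras.

The next lemma lets us remove the ghosts. Let $X=M\otimes N$, where $M$ is a smooth $\affg$-module of level $k$ and $N$ is an $L$-module. Then $X\otimes\Lambda$ is a differential $\K$-module. Let $\epsilon:X\otimes\Lambda\to X$ be the coefficient of the ghost vacuum.

\begin{Lem}\label{lem:epsilon}
We have $\epsilon\,\widehat x_{-n}=x_{-n}\,\epsilon$ for $x\in\g$ and $n\geq1$. Moreover, $\epsilon(dy)\in\n_{<0}X$ for every $y\in X\otimes\Lambda$.
\end{Lem}

\begin{proof}
The operators $\widehat x_{-n}-x_{-n}$ and $\psi_{\alpha,-n}$ act on $\Lambda$ and raise its weight by $n$, so $\epsilon$ kills their images. This proves the first assertion. For the second we may assume that $y$ has ghost number $-1$, and then that $y=\psi_{\alpha,-n}y'$ with $n\geq1$. In this case
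\[
\epsilon(dy)=\epsilon(E_{\alpha,-n}y'-\psi_{\alpha,-n}dy')=(e_\alpha+e^L_\alpha)_{-n}\,\epsilon(y').\qedhere
\]
\end{proof}

Now define a homomorphism $\Phi:\K_-\to\widetilde\pi^\ka\otimes L$ that is the identity on $L$ and satisfies
\[
\widehat h\mapsto b^h\ \ (h\in\h),\quad \widehat f\mapsto0\ \ (f\in\n_-),\quad
\psi^*_{\alpha_i}\mapsto\ket{-\alpha_i},\quad \psi^*_\beta\mapsto0\ \ (\beta\text{ not simple}).
\]
It exists by Lemma \ref{lem:reduction}, because these assignments respect \eqref{eq:OPE}. Indeed, for $f\in\n_-$ and $\beta,\gamma\in\Delta_+$, the constant $c_{f,\beta}^\gamma$ vanishes whenever $\beta$ is simple. Put
\[
s_i=\ket{-\alpha_i}\otimes e^L_{\alpha_i}\in\pi^\ka_{-\alpha_i}\otimes L,
\]
so that $\Phi(\mathsf{Q}_1)=\sum_is_i$.

\begin{Lem}\label{lem:cocycle}
For $v\in\K_-^0$ we have $\Phi(dv)=\sum_i(s_i)_{(0)}\Phi(v)$.
\end{Lem}

\begin{proof}
The right-hand side equals $\Phi(d_1v)$, so we must show that $\Phi d_0=0$ on $\K_-^0$. Since $d_0$ is a derivation, it suffices to check this on generators. It is clear on $L$ and on $\widehat h$. For $f\in\n_-$, we have $\widehat h_1\widehat f=0$, and $\widehat h_1$ commutes with $d_0$ by \eqref{eq:d0}. So $\Phi(d_0\widehat f)$ is a vector of $\bigoplus_i\pi^\ka_{-\alpha_i}$ that lies one degree above the highest weight vectors and is killed by all $b^h_1$. Since $\ka\neq0$, it is zero.
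\end{proof}

Finally, consider the following fields in $\pi^\ka\otimes L$:
\begin{equation}\label{eq:newHeis}
H^h=b^h+h^L,\qquad \bar b^h=\frac{b^h-\ka h^L}{\ka+1}.
\end{equation}
They generate two commuting Heisenberg algebras, of the nonzero levels $\ka+1$ and $\ka'$, whose tensor product is $\pi^\ka\otimes\pi^1$. We identify the second one with $\pi^{\ka'}$. By \eqref{eq:FK}, it is the commutant of the fields $H^h$ in $\pi^\ka\otimes L$.

\begin{Pro}\label{pro:key}
For $c\in\mc{C}_k$ we have $\Psi(c)=\Phi(c_-)$. The restriction of $\Psi$ to $\mc{C}_k$ is a homomorphism of graded vertex algebras with values in $\bigcap_i\ker S_i\subset\pi^{\ka'}$.
\end{Pro}

\begin{proof}
By \eqref{eq:cminus} and Lemma \ref{lem:epsilon}, $c\equiv\epsilon(c_-)$ modulo $\n_{<0}X_k$, and $\epsilon(c_-)$ is obtained from $c_-$ by erasing the hats. Thus $\epsilon(c_-)$ is the component of $c$ in the second summand of \eqref{eq:PBW}, and $\Psi(c)=\Phi(c_-)$. In particular $\Psi$ is a homomorphism on $\mc{C}_k$.

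The field $\widehat h+h^L\in\K_-^0$ is killed by $d_0$ and commutes with $\mathsf{Q}_1$, so it is a cocycle. It is the sum of a diagonal current and a ghost current, so it commutes with $c$. For $n\geq0$, the cocycle $(\widehat h+h^L)_nc_-\in\K_-^0$ is therefore cohomologous to zero, and hence is zero. Applying $\Phi$ gives $H^h_n\Psi(c)=0$ for $n\geq0$, that is, $\Psi(c)\in\pi^{\ka'}$.

Lemma \ref{lem:cocycle} gives $(s_i)_{(0)}\Psi(c)=0$ for each $i$, because these vectors lie in different summands of $\widetilde\pi^\ka\otimes L$. The vector $s_i$ is a highest weight vector for the fields $\bar b^h$, of weight $(-\alpha_i-\ka\alpha_i)/(\ka+1)=-\alpha_i$. Moreover,
\[
Ts_i=\bigl(-\ka^{-1}b^{\alpha_i}+\alpha_i^L\bigr)_{-1}s_i=-\frac1{\ka'}\,\bar b^{\alpha_i}_{-1}s_i .
\]
By \eqref{eq:T}, $s_i$ generates a copy of $\pi^{\ka'}_{-\alpha_i}$ with its standard translation operator. So $(s_i)_{(0)}$ restricts on $\pi^{\ka'}$ to the screening operator $S_i$.
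\end{proof}

\section{Coset construction of universal and simple $W$-algebras}\label{sec:coset}

\begin{Th}\label{th:universal}
For every $k$ as in \eqref{eq:levels}, $\Psi$ maps $\mc{C}_k$ isomorphically onto $\Upsilon(\W^\ell(\g))$.
\end{Th}

\begin{proof}
Let $k$ be outside a countable set. By Proposition \ref{pro:key} and Theorem \ref{th:Miura}(2), $\Psi(\mc{C}_k)\subset\Upsilon(\W^\ell(\g))$. Both spaces have character $\Theta$, by Proposition \ref{pro:size} and Theorem \ref{th:Miura}(1). So they are equal.

Now fix a degree and let $k$ vary. The components of $\Psi(\mc{C}_k)$ and of $\Upsilon(\W^\ell(\g))$ in this degree lie in a fixed finite-dimensional subspace of $U(\h_{<0})\otimes L$. Each is the injective image of the kernel of a matrix of constant rank, and all the maps involved depend continuously on $k$. They thus define two continuous maps from $\C\setminus\{-h^\vee,-h^\vee-1\}$ to a Grassmannian. These maps agree on a dense set, hence everywhere.
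\end{proof}

From now on we identify $\mc{C}_k$ with $\W^\ell(\g)$, so that $\Psi=\Upsilon$.

\begin{Rem}
For $\g=\mf{sl}_2$, put $\bar b=\bar b^{\alpha_1}$. The definition of $\Psi$ sends the Goddard--Kent--Olive conformal vector to
\[
\frac1{4\ka'}\,\bar b_{-1}^{\,2}\vac+\frac12\Bigl(1-\frac1{\ka'}\Bigr)\bar b_{-2}\vac,
\]
the usual free field Virasoro vector.
\end{Rem}

\begin{Th}\label{th:simple}
If $\ka+1\notin\Q_{\leq0}$, in particular if $k$ is admissible, then $(L_k(\g)\otimes L)^{\g[t]}\cong\W_\ell(\g)$.
\end{Th}

\begin{proof}
Put $X=L_k(\g)\otimes L$ and $\overline{\mc{C}}=X^{\g[t]}$. The surjection $X_k\to X$ is surjective on generalized eigenspaces of $L_0^\g$. By Lemma \ref{lem:Casimir}, $\overline{\mc{C}}$ is therefore a graded quotient of $\mc{C}_k=\W^\ell(\g)$.

Let $\omega$ be the conformal vector of the simple vertex operator algebra $X$. Since $\omega_{(2)}$ kills the weight one space, $X$ has a nondegenerate invariant bilinear form \cite{Li94}. The operator $L_0^\g$ is self-adjoint, so the form is nondegenerate on $\overline{\mc{C}}=X_{[0]}$. Also, $\omega_{(2)}$ preserves $\overline{\mc{C}}$. Let $I\subsetneq\overline{\mc{C}}$ be a graded ideal. It has no component of degree zero, so $(\vac,I)=0$. For $c\in\overline{\mc{C}}$, invariance gives $(c,I)=(c_{(-1)}\vac,I)\subset(\vac,I)=0$. Hence $I=0$.
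\end{proof}

This proves the isomorphisms in Main Theorems \ref{Main1} and \ref{Main2}.

\section{Highest weights}\label{sec:hw}

Let $\mu\in\h^*$, $N=\LL_1(\nu)$, $\beta\in\nu+Q$ and $\lam=\mu+\beta$. Let $\MM_k(\mu)$ be the Verma module of $\affg$, with highest weight vector $v_\mu$ placed in degree $0$, and put $\widehat\n_-=\n_-\oplus\g_{<0}$. The space of $\widehat\n_-$-coinvariants of $\MM_k(\mu)\otimes N$ is a graded $\mc{C}_k$-module, and $v_\mu\otimes N$ maps onto it bijectively. Let $F(\mu,\lam)$ be its subspace of weight $\lam$. By \eqref{eq:FK}, the lowest component of $F(\mu,\lam)$ is the line spanned by $v_\mu\otimes e^\beta$.

\begin{Pro}\label{pro:hw}
For homogeneous $c\in\mc{C}_k$, the operator $o(c)$ acts on the lowest component of $F(\mu,\lam)$ by $\chi_{\mu-\ka'\lam}(c)$.
\end{Pro}

\begin{proof}
Denote the eigenvalue in question by $R_\beta(\mu)$.

\emph{Step 1: $\beta$ is dominant.} Consider $v=v_\mu\otimes e^\beta\otimes\vac$ in $\MM_k(\mu)\otimes N\otimes\Lambda$. For $0\neq\gamma\in Q_+$ we have $|\beta+\gamma|^2>|\beta|^2$. Hence
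\begin{equation}\label{eq:gap}
\MM_k(\mu)\otimes\pi^1_{\beta+\gamma}\otimes\Lambda\ \text{ is zero in the degree of }v.
\end{equation}
This gives $d_1v=0$. Also $d_0v=0$, because $\n[t]v_\mu=0$. By \eqref{eq:cminus}, $o(c)v-o(c_-)v$ is therefore a coboundary.

We saw in the proof of Proposition \ref{pro:key} that $c_-$ has total $\h$-weight zero. So $c_-=\sum_{\gamma\in Q_+}c_\gamma$, where $c_\gamma$ has weight $-\gamma$ in $V^\ka(\mf{b})$ and weight $\gamma$ in $L$. The weight zero part of $V^\ka(\mf{b})$ is $\pi^\ka$, and $c_0=\Phi(c_-)=\Psi(c)$. By \eqref{eq:gap}, $o(c_\gamma)v=0$ for $\gamma\neq0$. The vector $v$ is a highest weight vector of weight $\mu$ for the fields $\widehat h$, and of weight $\beta$ for the fields $h^L$. For the fields $\bar b^h$ its weight is thus $(\mu-\ka\beta)/(\ka+1)=\mu-\ka'\lam$. It follows that $o(c_-)v=\chi_{\mu-\ka'\lam}(c)v$. Applying $\epsilon$ and Lemma \ref{lem:epsilon}, we get $R_\beta(\mu)=\chi_{\mu-\ka'\lam}(c)$.

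\emph{Step 2: $R_{w\beta}(w\circ\mu)=R_\beta(\mu)$ for $w\in W$.} Let $N'$ be the component of $N$ of degree $|\beta|^2/2$. It is a finite-dimensional $\g$-module in which the weight $\beta$ has multiplicity one. For any $\g$-module $E$, let $\widehat E$ be the induced $\affg$-module of level $k$. The space of $\g_{<0}$-coinvariants of $\widehat E\otimes N$ is $E\otimes N$. So $o(c)$ induces a $\g$-endomorphism of $E\otimes N'$ that is natural in $E$. Taking $E=U(\g)$ shows that this endomorphism is the action of a fixed element $z\in U(\g)\otimes\End N'$.

Let $M(\mu)$ be the Verma module of $\g$. Then $R_\beta(\mu)$ is the eigenvalue of $z$ on the line of weight $\lam$ in the $\n_-$-coinvariants of $M(\mu)\otimes N'$. By the PBW theorem it is a polynomial in $\mu$. We may therefore assume that $\mu$ and all the $\mu+\gamma$, for $\gamma$ a weight of $N'$, are dominant integral. In that case $M(w\circ\mu)\subset M(\mu)$.

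The modules $M(\mu)\otimes N'$ and $M(w\circ\mu)\otimes N'$ have Verma flags with factors $M(\mu+\gamma)$ and $M(w\circ(\mu+\gamma))$ respectively, and distinct $\gamma$ give distinct central characters. Their direct summands with the central character of $\lam$ are thus $M(\lam)$ and its submodule $M(w\circ\lam)$. The element $z$ acts on $M(\lam)$ by a scalar. Passing to the coinvariants of the two summands shows that this scalar equals both $R_\beta(\mu)$ and $R_{w\beta}(w\circ\mu)$.

\emph{Step 3.} For arbitrary $\beta$, choose $w$ with $w\beta$ dominant. Steps 1 and 2 and \eqref{eq:HC} give
\[
R_\beta(\mu)=R_{w\beta}(w\circ\mu)=\chi_{w\circ\mu-\ka'(w\circ\lam)}(c)=\chi_{\mu-\ka'\lam}(c).\qedhere
\]
\end{proof}

\section{Branching rules and dual pairs}\label{sec:branching}

We treat irrational and admissible levels together. Set
\[
(\Pi_k,\Gamma_k)=
\begin{cases}
(P_+,\ W)&\text{if }k\notin\Q,\\
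(P_+^{p-h^\vee},\ W\ltimes pQ)&\text{if }\ka=p/u\text{ is admissible}.
\end{cases}
\]
In both cases $\Pi_k+\rho$ lies in the interior of a fundamental domain of $\Gamma_k$. For $k\notin\Q$ we have $\LL_k(\mu)=\VV_k(\mu)$ for all $\mu\in P_+$. Put
\begin{equation}\label{eq:h}
h(\mu,\lam)=\frac{|\mu+\rho-\ka'(\lam+\rho)|^2-|\rho-\ka'\rho|^2}{2\ka'}
=h_k(\mu)+\frac{|\lam-\mu|^2}{2}-h_{k+1}(\lam).
\end{equation}
The second equality follows by expanding the squares. The first expression is the lowest conformal weight of $\mathbf{L}_\ell(\chi_{\mu-\ka'\lam})$. Characters of $\affg$-modules are taken with respect to $\h$ and the Sugawara grading, or the sum of the two Sugawara gradings on a tensor product. Let $D$ be the Weyl--Kac denominator, normalized by $D\ch\MM_k(\mu)=q^{h_k(\mu)}e^\mu$.

\begin{Th}\label{th:characters}
Let $k$ be irrational or admissible, $\mu\in\Pi_k$ and $\nu\in P_+^1$.
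\begin{enumerate}
\item \textup{(\cite{KW88})} $D\ch\LL_k(\mu)=\sum_{w\in\Gamma_k}\sgn(w)\,q^{h_k(w\circ\mu)}e^{w\circ\mu}$.
\item \textup{(\cite{KL93} for irrational $k$, \cite{KW90} for admissible $k$)} As a $\affg$-module, $\LL_k(\mu)\otimes\LL_1(\nu)$ is a direct sum of modules $\LL_{k+1}(\lam)$ with $\lam\in\Pi_{k+1}$.
\item \textup{(\cite{Ara07})} For $\lam\in\Pi_{k+1}$,
\[
\ch\mathbf{L}_\ell(\chi_{\mu-\ka'\lam})=\varphi^{-r}\sum_{w\in\Gamma_k}\sgn(w)\,q^{h(w\circ\mu,\lam)}.
\]
\end{enumerate}
\end{Th}

Part (3) is \cite[Main Theorem 1]{Ara07} combined with the character formula of \cite{KW88}, applied to the weight of level $\ell$ with finite part $\mu-\ka'(\lam+\rho)$. That weight is regular dominant, has no integral finite roots, and its integral Weyl group acts by $\mu\mapsto w\circ\mu$, $w\in\Gamma_k$.

\begin{proof}[Proof of Main Theorem \ref{Main3}]
By Theorem \ref{th:characters}(2),
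\begin{equation}\label{eq:dec}
\LL_k(\mu)\otimes\LL_1(\nu)=\bigoplus_{\lam\in\Pi_{k+1}}\LL_{k+1}(\lam)\otimes\mc{B}_\lam
\end{equation}
for graded $\mc{C}_k$-modules $\mc{B}_\lam$, which vanish unless $\lam-\mu-\nu\in Q$. Assume this condition. Multiply the characters in \eqref{eq:dec} by $D$ and compare the coefficients of $e^\lam$, using Theorem \ref{th:characters}(1) at levels $k$ and $k+1$ and \eqref{eq:FK}. This gives
\[
q^{h_{k+1}(\lam)}\ch\mc{B}_\lam=\varphi^{-r}\sum_{w\in\Gamma_k}\sgn(w)\,q^{h_k(w\circ\mu)+|\lam-w\circ\mu|^2/2}.
\]
By \eqref{eq:h} and Theorem \ref{th:characters}(3), $\ch\mc{B}_\lam=\ch\mathbf{L}_\ell(\chi_{\mu-\ka'\lam})$, as was known from \cite{KW90}.

On the other hand, $\mc{B}_\lam$ is the subspace of weight $\lam$ in the $\widehat\n_-$-coinvariants of \eqref{eq:dec}. It is therefore a quotient of the $\mc{C}_k$-module $F(\mu,\lam)$. In the grading of $\mc{B}_\lam$, the vector $v_\mu\otimes e^{\lam-\mu}$ has degree $h(\mu,\lam)$ by \eqref{eq:h}. Since $\mc{B}_\lam$ is nonzero in this degree, the lowest component of $F(\mu,\lam)$ survives in $\mc{B}_\lam$. By Proposition \ref{pro:hw}, $\mathbf{L}_\ell(\chi_{\mu-\ka'\lam})$ is a subquotient of $\mc{B}_\lam$. The characters agree, so the two modules are isomorphic.

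Taking $\mu=\nu=0$ shows that the diagonal currents generate $L_{k+1}(\g)$ in $L_k(\g)\otimes L$. For admissible $k$, each $\LL_k(\mu)$ with $\mu\in\Pi_k$ is an $L_k(\g)$-module \cite{Ara16}. By Theorem \ref{th:simple}, the action on \eqref{eq:dec} then factors through $L_{k+1}(\g)\otimes\W_\ell(\g)$.
\end{proof}

\begin{proof}[Completion of the proofs of Main Theorems \ref{Main1} and \ref{Main2}]
It remains to show that the commutant of the $W$-algebra in $L_k(\g)\otimes L$ is $L_{k+1}(\g)$. (For $k\notin\Q$, the simple and universal affine algebras coincide.) Take $\mu=\nu=0$ in \eqref{eq:dec}, so that only weights $\lam\in Q$ occur. The commutant is $\bigoplus_\lam\LL_{k+1}(\lam)\otimes\mc{B}_\lam^0$, where $\mc{B}_\lam^0$ is the subspace of $\mc{B}_\lam$ killed by all $c_{(n)}$ with $c\in\mc{C}_k$ and $n\geq0$.

A nonzero homogeneous $v\in\mc{B}_\lam^0$ gives a module map $\W^\ell(\g)\to\mc{B}_\lam$, $c\mapsto c_{(-1)}v$. As $\mc{B}_\lam$ is simple, $v$ spans its lowest component and $\chi_{-\ka'\lam}=\chi_0$. By \eqref{eq:HC}, $\rho-\ka'(\lam+\rho)=(1-\ka')w\rho$ for some $w\in W$, that is,
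\[
\rho-w\rho=\ka\lam .
\]
If $k\notin\Q$, this forces $\lam=0$. If $\ka=p/u$, it gives $\rho-w\rho\in pQ$, because $\lam\in Q$ and $p,u$ are coprime. Since $\rho$ has trivial stabilizer in $W\ltimes pQ$, we get $w=1$ and again $\lam=0$. Thus $\mc{B}_\lam^0=0$ for $\lam\neq0$, and $\mc{B}_0^0=\C\vac$.
\end{proof}

\end{document}
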